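\documentclass[leqno,12pt]{amsart}

\usepackage{latexsym,amssymb,esint}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\begin{document}
\title[Boussinesq traveling waves in arbitrary 3D channels]
{A short existence proof for Boussinesq traveling waves
in arbitrary 3D channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lewicka and Mucha constructed traveling waves of the reactive Boussinesq
system in three-dimensional channels with no-slip walls, provided that the
channel is thin or that the fluid's self-advection is dropped. We give a short
proof of their theorem, based on energy estimates and Schauder's fixed point
theorem. The proof needs no thinness condition, so that the waves exist for
the full Navier-Stokes coupling, in every smooth channel and at all Prandtl
and Rayleigh numbers.
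\end{abstract}

\maketitle

\section{Introduction}

A premixed flame in a buoyant fluid is described, in the Boussinesq
approximation, by a temperature $T\in[0,1]$, a velocity $u$ and a pressure
$p$. The fluid transports the temperature, and the temperature drives the
fluid. In non-dimensional form \cite{BCR} the equations read:
\begin{equation}\label{nsb}
\begin{split}
T_t+u\cdot\nabla T-\Delta T&=f(T),\\
u_t+u\cdot\nabla u-\nu\Delta u+\nabla p&=T\vec\rho,
\qquad \mathrm{div}\,u=0.
\end{split}
\end{equation}
The constant $\nu>0$ is the Prandtl number, and $\vec\rho\in\mathbb{R}^3$ is
the direction of gravity multiplied by the Rayleigh number. The reaction rate
$f$ is Lipschitz, with a constant $K$, and has an ignition temperature
$\theta_0\in(0,1)$:
$$f>0 \ \mbox{ on } (\theta_0,1),\qquad
f=0 \ \mbox{ on } \mathbb{R}\setminus(\theta_0,1).$$
The fluid fills a channel $D=\mathbb{R}\times\Omega$, where
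$\Omega\subset\mathbb{R}^2$ is open, bounded, connected and smooth. Points of
$D$ are written $(x,\tilde x)$. The walls are insulating and no-slip:
\begin{equation}\label{boundary}
\frac{\partial T}{\partial\vec n}=0 \quad\mbox{and}\quad u=0
\qquad\mbox{on } \partial D.
\end{equation}
A traveling wave is a solution depending on $(x-ct,\tilde x)$, for an unknown
speed $c$. Its profile solves:
\begin{equation}\label{wave}
\begin{split}
-cT_x-\Delta T+u\cdot\nabla T&=f(T),\\
-cu_x+d\,u\cdot\nabla u-\nu\Delta u+\nabla p&=T\vec\rho,
\qquad \mathrm{div}\,u=0,
\end{split}
\end{equation}
where $d=1$ for the system (\ref{nsb}), and $d=0$ for the model without
self-advection.

In slanted two-dimensional strips, such waves were found by Berestycki,
Constantin and Ryzhik \cite{BCR} for stress-free walls, and by Constantin,
Lewicka and Ryzhik \cite{CLR} for no-slip walls. Lewicka \cite{Le} treated
the coupling with the Stokes system in any dimension. The closest work to ours
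is that of Lewicka and Mucha \cite{LM}. They solved (\ref{boundary}),
(\ref{wave}) for $d=0$, and also for $d=1$ under the thinness condition:
\begin{equation}\label{small}
\sqrt{14}\,\frac{C_P}{\nu\sqrt{\pi\nu}}\,|\Omega|^{1/2}
\left(|\vec\rho|\,C_{PW}
+\Big(\fint_\Omega|\vec\rho\cdot(0,\tilde x)|^2\Big)^{1/2}\right)<1,
\end{equation}
in which $C_P$, $C_{PW}$ are the Poincar\'e and Poincar\'e-Wirtinger constants
of $\Omega$. They left open whether (\ref{small}) is needed. Conditions of the
same kind appear in the later work on the Cauchy problem \cite{LR, Ra}.

\bigskip

Our aim is a simpler proof of \cite[Theorem 1.1]{LM}. It yields all the
conclusions of that theorem, without assuming (\ref{small}).

\begin{theorem}\label{main}
Let $\Omega$, $\nu$, $\vec\rho$, $f$ be as above, let $d\in\{0,1\}$ and
$\alpha\in(0,1)$. Then (\ref{boundary}), (\ref{wave}) has a solution with:
$$c>0,\quad T\in\mathcal{C}^{2,\alpha}(D),\quad \nabla T\in L^2(D),\quad
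u\in H^3\cap\mathcal{C}^{2,\alpha}(D),\quad
p\in\mathcal{C}^{1,\alpha}_{loc}(D),$$
and with the following properties:
\begin{itemize}
\item[(i)] $\|u(x,\cdot)\|_{\mathcal{C}^2(\Omega)}\to0$ and
$\|\nabla T(x,\cdot)\|_{L^\infty(\Omega)}\to0$ as $x\to\pm\infty$,
\item[(ii)] $0\leq T\leq1$ and
$\max\{T(x,\tilde x);~x\geq0,~\tilde x\in\overline\Omega\}=\theta_0$,
\item[(iii)] $0<\int_Df(T)<\infty$,
\item[(iv)] uniformly on $\Omega$, one has $T(x,\cdot)\to0$ as $x\to+\infty$
and $T(x,\cdot)\to\theta_-$ as $x\to-\infty$, for some
$\theta_-\in(0,\theta_0]\cup\{1\}$.
\end{itemize}
\end{theorem}

Let us explain where the saving comes from. In \cite{LM}, as in \cite{BCR},
both $c$ and $\|\nabla T\|_{L^2}^2$ are bounded by
$C(1+\|u\|_{L^\infty})$. When $d=1$, the estimate of $\|u\|_{L^\infty}$ is in
turn linear in $\|\nabla T\|^2_{L^2}$, so the argument closes only if a product
of constants is less than one. To compute these constants, \cite{LM} uses Xie's
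sharp inequality \cite{Xie}, the commutator estimate of \cite{LLP} and a
solenoidal extension operator of $L^\infty$ norm close to one. The proof then
proceeds by the Leray-Schauder degree. It takes the temperature estimates from
\cite{BCR}, and the positivity of $c$ and the limits of $T$ from \cite{Le}.

We do not estimate $\|u\|_{L^\infty}$ until the wave has been constructed.
We truncate the channel and ask that no heat flow through its cold end. The
two energy identities then give $\|u\|_{H^1}^2\leq Cc$, together with a
positive lower bound on $c$. The temperature identity with an exponential
weight bounds $c$ from above, since a flow of size $\sqrt c$ in $L^4$ is too
weak to sustain a large speed $c$. Finally, the zero flux condition survives
the passage to the infinite channel and identifies both limits of $T$.

Several ingredients are borrowed. The truncation with the normalization in (ii)
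is the classical scheme, followed in \cite{BCR, CLR, Le, LM}, and the flux
condition at the cold end goes back to the one-dimensional theory of
Berestycki, Nicolaenko and Scheurer \cite{BNS}. The multiplier $1-T$ is used in
\cite{BCR}. Bounding the speed from below through the product of the reaction
and the gradient is an idea of Constantin, Kiselev, Oberman and Ryzhik
\cite{CKOR}. Lemma \ref{buoyancy} is a variant of an estimate in \cite{LM}.
Conjugation by an exponential is familiar from Davies' work on heat kernels
\cite{Da}, and here it replaces the exponential supersolution of \cite{BCR}.
None of these papers is invoked in the proofs. Apart from textbook functional
analysis, we only quote the local regularity theory of the linear Neumann and
Stokes problems.

Section 2 recalls that theory and proves two elementary lemmas. Section 3
contains the estimates for the truncated problem. In section 4 we solve this
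problem and prove Theorem \ref{main}. In section 5 we check that the wave is
non-planar when the channel is slanted.

Throughout, $R_a=(-a,a)\times\Omega$. H\"older norms are taken up to the
boundary, and $\mathcal{C}^{2,\alpha}(D)$ consists of functions whose norm on
the whole of $D$ is finite. Unless stated otherwise, $C$ denotes positive
constants depending only on $\Omega$, $\nu$, $\vec\rho$ and $f$.

\section{Auxiliary results}

Let $Q=I\times\Omega$ and $Q'=I'\times\Omega$, where $I$, $I'$ are bounded open
intervals and $\overline I\subset I'$. Let $z\in H^1(Q')$ be a weak solution of
one of the two problems:
\begin{align}
&-\Delta z=g \ \mbox{ in } Q',
&&\partial z/\partial\vec n=0 \ \mbox{ on } I'\times\partial\Omega,
\label{neumann}\\
&-\nu\Delta z+\nabla p=g,\quad \mathrm{div}\,z=0 \ \mbox{ in } Q',
&&z=0 \ \mbox{ on } I'\times\partial\Omega.\label{stokes}
\end{align}
The classical local regularity theory (\cite{ADN}, and \cite[Chapter IV]{G}
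for the Stokes system) states that, for $j\in\{0,1\}$, $q\in[3/2,\infty)$ and
$\alpha\in(0,1)$:
\begin{align}
\|z\|_{W^{j+2,q}(Q)}&\leq
C\big(\|g\|_{W^{j,q}(Q')}+\|z\|_{H^1(Q')}\big),\label{Lq}\\
\|z\|_{\mathcal{C}^{2,\alpha}(Q)}&\leq
C\big(\|g\|_{\mathcal{C}^{0,\alpha}(Q')}+\|z\|_{H^1(Q')}\big),\label{holder}
\end{align}
each left hand side being finite whenever the right hand side is. No pressure
term is needed, because
$\|p-\fint_{Q'}p\|_{L^2(Q')}\leq C\|\nabla p\|_{H^{-1}(Q')}$. These constants
depend also on $j$, $q$, $\alpha$, $I$, $I'$, and they do not change when $I$
and $I'$ are translated together.

\begin{lemma}\label{drift}
Let $z\in H^1(Q')$ solve (\ref{neumann}) or (\ref{stokes}) with
$g=b\cdot\nabla z+h$, where $h\in L^2(Q')$ and $\|b\|_{L^6(Q')}\leq M$. Then,
with a constant depending also on $M$, $I$, $I'$:
$$\|z\|_{H^2(Q)}\leq C_M\big(\|h\|_{L^2(Q')}+\|z\|_{H^1(Q')}\big).$$
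\end{lemma}
\begin{proof}
Since $\|b\cdot\nabla z\|_{L^{3/2}}\leq M\|\nabla z\|_{L^2}$, the estimate
(\ref{Lq}) bounds $z$ in $W^{2,3/2}\subset W^{1,3}$ on an intermediate
cylinder. There $\|b\cdot\nabla z\|_{L^2}\leq M\|\nabla z\|_{L^3}$, and we
apply (\ref{Lq}) again, with $q=2$.
\end{proof}

For $a\geq2$ we shall work in the spaces:
\begin{equation*}
\begin{split}
W_a&=\{\phi\in H^1(R_a);~\phi(-a,\cdot)=0\},\\
V_a&=\{v\in H^1_0(R_a,\mathbb{R}^3);~\mathrm{div}\,v=0\}.
\end{split}
\end{equation*}
For $w\in H^1(R_a)$ and $v\in V_a$ we have, with $C$ independent of $a$:
\begin{equation}\label{sobolev}
\|w\|_{L^4(R_a)}\leq C\|w\|_{H^1(R_a)},\qquad
\|v\|_{H^1(R_a)}\leq C\|\nabla v\|_{L^2(R_a)}.
\end{equation}
The first bound follows by cutting $R_a$ into cylinders of length between $1$
and $2$ and summing their Sobolev inequalities. The second is the Poincar\'e
inequality on the cross-sections. Further, for $c\in\mathbb{R}$, $v\in V_a$ and
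$\zeta\in W^{1,3/2}(R_a)$:
\begin{equation}\label{parts}
\int_{R_a}(ce_1-v)\cdot\nabla\zeta
=c\int_\Omega\big(\zeta(a,\cdot)-\zeta(-a,\cdot)\big).
\end{equation}
This is clear for smooth $\zeta$, and extends by density since $v\in L^3(R_a)$.
In particular, $\zeta$ may be any product of two $H^1(R_a)$ functions.

\begin{lemma}\label{buoyancy}
For all $T\in H^1(R_a)$ and $v\in V_a$:
$$\Big|\int_{R_a}T\vec\rho\cdot v\Big|
\leq C\|\nabla T\|_{L^2(R_a)}\|v\|_{L^2(R_a)}.$$
\end{lemma}
\begin{proof}
Put $\overline T(x)=\fint_\Omega T(x,\cdot)$, $\ell=\vec\rho\cdot(0,\tilde x)$
and $\zeta=(\vec\rho\cdot e_1)\int_0^x\overline T+\ell\,T$. Then:
\begin{equation}\label{gradient}
T\vec\rho-\nabla\zeta=(\vec\rho\cdot e_1)(T-\overline T)\,e_1-\ell\,\nabla T.
\end{equation}
By the Poincar\'e-Wirtinger inequality on $\Omega$, the $L^2$ norm of this
field is at most $C\|\nabla T\|_{L^2(R_a)}$. It remains to note that
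$\int_{R_a}v\cdot\nabla\zeta=0$, by (\ref{parts}).
\end{proof}

\section{The bounds on the speed}

Let $a\geq2$ and let $\chi$ be the characteristic function of $\{x<0\}$. In
this section, norms and integrals are over $R_a$ unless another set is
indicated. The truncated problem asks for $c\geq0$, $T\in1+W_a$ and $u\in V_a$
such that:
\begin{align}
\int\big(\nabla T+(ce_1-u)T\big)\cdot\nabla\phi
&=\int\chi f(T)\phi &&\forall\phi\in W_a,\label{heat}\\
\nu\int\nabla u:\nabla\psi-\int\big((ce_1-du)\cdot\nabla u\big)\cdot\psi
&=\int T\vec\rho\cdot\psi &&\forall\psi\in V_a.\label{flow}
\end{align}
This is the weak form of (\ref{boundary}), (\ref{wave}) in $R_a$, with the
reaction switched off for $x>0$, and with the end conditions:
$$T=1 \ \mbox{ at } x=-a,\qquad T_x+cT=0 \ \mbox{ at } x=a,\qquad
u=0 \ \mbox{ at } x=\pm a.$$
By (\ref{parts}) with $\zeta=T\phi$, the function $T$ solves (\ref{neumann})
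in $R_2$, with $g=(ce_1-u)\cdot\nabla T+\chi f(T)$. Lemma \ref{drift} gives
$T\in H^2(R_1)$, a space which embeds compactly in
$\mathcal{C}(\overline{R_1})$. We may therefore define:
$$m(T)=\max\{T(0,\tilde x);~\tilde x\in\overline\Omega\}.$$

\begin{lemma}\label{energy}
Every solution of (\ref{heat}), (\ref{flow}) with $c\geq0$ satisfies:
\begin{itemize}
\item[(i)] $0\leq T\leq1$ in $R_a$, and $T\leq m(T)$ for $x>0$,
\item[(ii)] $\displaystyle{\int|\nabla T|^2+\int\chi(1-T)f(T)
\leq\frac c2|\Omega|}$,
\item[(iii)] $\|u\|_{H^1}^2\leq Cc$.
\end{itemize}
\end{lemma}
\begin{proof}
Test (\ref{heat}) successively with the following elements of $W_a$:
$$\phi=\min\{T,0\},\qquad \phi=(T-1)_+,\qquad
\phi=(1-\chi)\big(T-m(T)\big)_+,$$
and let $k=0$, $1$, $m(T)$, respectively. The third function is in $H^1$
because $(T-m(T))_+$ vanishes at $x=0$. In each case $\chi f(T)\phi=0$,
$k\phi\geq0$, and $T=\phi+k$ wherever $\phi\neq0$. Hence, by (\ref{parts}):
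\begin{equation}\label{maxpr}
0=\int|\nabla\phi|^2+\int(ce_1-u)\cdot\nabla\Big(\frac{\phi^2}2+k\phi\Big)
\geq\int|\nabla\phi|^2.
\end{equation}
So $\phi=0$, which proves (i). For (ii), take $\phi=T-1$ and observe that:
$$\int(ce_1-u)\cdot\nabla\frac{T^2}2
=\frac c2\int_\Omega\big(T(a,\cdot)^2-1\big)\geq-\frac c2|\Omega|.$$
Finally, take $\psi=u$ in (\ref{flow}). The transport term vanishes by
(\ref{parts}), and Lemma \ref{buoyancy} gives
$\nu\|\nabla u\|^2_{L^2}\leq C\|\nabla T\|_{L^2}\|u\|_{L^2}$. Now (iii) follows
from (\ref{sobolev}) and (ii).
\end{proof}

The next result is the core of the proof. Define:
$$c_*=4\int_{\theta_0}^1\sqrt{(1-s)f(s)}~\mathrm{d}s>0.$$

\begin{theorem}\label{speed}
There exist $c^*>0$ and $a_0\geq2$, depending only on $\Omega$, $\nu$,
$\vec\rho$ and $f$, such that for $a\geq a_0$ every solution of (\ref{heat}),
(\ref{flow}) with $c\geq0$ satisfies:
\begin{itemize}
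\item[(i)] if $m(T)\leq\theta_0$, then $c\geq c_*$,
\item[(ii)] if $c=c^*$, then $m(T)<\theta_0$.
\end{itemize}
\end{theorem}
\begin{proof}
{\em 1. The lower bound.}
The function $F(t)=2\int_t^1\sqrt{(1-s)f(s)}~\mathrm{d}s$ vanishes at $t=1$ and
equals $c_*/2$ for $t\leq\theta_0$. If $m(T)\leq\theta_0$, then Lemma
\ref{energy} (ii) yields:
\begin{equation*}
\begin{split}
\frac c2|\Omega|&\geq\int2\chi\sqrt{(1-T)f(T)}\,|T_x|
\geq\int\chi\,\partial_xF(T)\\
&=\int_\Omega F(T(0,\cdot))=\frac{c_*}2|\Omega|.
\end{split}
\end{equation*}

\medskip

{\em 2. The weighted estimate.}
For $\lambda>0$ put $w=e^{\lambda x}T$, and test (\ref{heat}) with
$\phi=e^{2\lambda x}T-e^{-2\lambda a}\in W_a$. We have:
$$\nabla T=e^{-\lambda x}(\nabla w-\lambda we_1),\qquad
\nabla\phi=e^{\lambda x}(\nabla w+\lambda we_1),$$
so the integrand on the left of (\ref{heat}) equals:
$$|\nabla w|^2-\lambda^2w^2+\lambda(c-u^1)w^2
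+(ce_1-u)\cdot\nabla\frac{w^2}2.$$
By (\ref{parts}), the integral of the last term is at least
$-\frac c2|\Omega|e^{-2\lambda a}$. On the right of (\ref{heat}) we have
$\chi f(T)\phi\leq Kw^2$, because $0\leq f(T)\leq KT$. Therefore:
\begin{equation}\label{weighted}
\|\nabla w\|_{L^2}^2+(\lambda c-\lambda^2-K)\|w\|_{L^2}^2
\leq\lambda\int u^1w^2+\frac c2|\Omega|e^{-2\lambda a}.
\end{equation}
In view of (\ref{sobolev}) and Lemma \ref{energy} (iii):
\begin{equation*}
\begin{split}
\lambda\int u^1w^2&\leq\lambda\|u\|_{L^4}\|w\|_{L^4}\|w\|_{L^2}
\leq C\lambda\sqrt c\,\|w\|_{H^1}\|w\|_{L^2}\\
&\leq\|\nabla w\|^2_{L^2}+(1+C_0\lambda^2c)\|w\|_{L^2}^2,
\end{split}
\end{equation*}
where $C_0>0$ does not depend on $a$, $c$ or $\lambda$. Thus (\ref{weighted})
becomes:
\begin{equation}\label{key}
\Big(\lambda(1-C_0\lambda)\,c-\lambda^2-K-1\Big)\|w\|_{L^2}^2
\leq\frac c2|\Omega|e^{-2\lambda a}.
\end{equation}

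\medskip

{\em 3. The choice of $c^*$.}
However large $C_0$ may be, we are free to take:
$$\lambda=\frac1{2C_0},\qquad c^*=\frac2\lambda\,(\lambda^2+K+2).$$
When $c=c^*$, the bracket in (\ref{key}) equals $1$, and so
$\|T\|_{L^2(R_1)}\leq Ce^{-\lambda a}$. Also $\|T\|_{H^2(R_1)}\leq C$, by
Lemma \ref{energy} and Lemma \ref{drift} with $Q'=R_2$. The
Gagliardo-Nirenberg inequality now gives:
$$m(T)\leq C\|T\|_{L^2(R_1)}^{1/4}\|T\|_{H^2(R_1)}^{3/4}
\leq Ce^{-\lambda a/4},$$
which is smaller than $\theta_0$ for all large $a$.
\end{proof}

\section{The fixed point and existence of traveling waves}

We first solve the truncated problem. The tool is Schauder's theorem: a
continuous map of a nonempty, compact, convex subset of a Banach space into
itself has a fixed point \cite[Theorem 11.1]{GT}.

\begin{theorem}\label{finite}
For every $a\geq a_0$, the problem (\ref{heat}), (\ref{flow}) has a solution
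with $c\in[c_*,c^*]$ and $m(T)=\theta_0$.
\end{theorem}
\begin{proof}
{\em 1. The linear problems.}
Given $(c,Z,v)\in[0,c^*]\times H^1(R_a)\times V_a$, define first $T\in1+W_a$
and then $u\in V_a$, by requiring that for all $\phi\in W_a$, $\psi\in V_a$:
\begin{equation}\label{linear}
\begin{split}
\int_{R_a}\big(\nabla T+(ce_1-v)T\big)\cdot\nabla\phi
&=\int_{R_a}\chi f(Z)\phi,\\
\nu\int_{R_a}\nabla u:\nabla\psi
-\int_{R_a}\big((ce_1-dv)\cdot\nabla u\big)\cdot\psi
&=\int_{R_a}T\vec\rho\cdot\psi.
\end{split}
\end{equation}
Call the left hand sides $A(T,\phi)$ and $B(u,\psi)$. These bilinear forms are
bounded on $H^1$, since $H^1\subset L^4$. By (\ref{parts}):
$$A(\phi,\phi)\geq\|\nabla\phi\|_{L^2}^2,\qquad
A(1,\phi)=c\int_\Omega\phi(a,\cdot),\qquad
B(\psi,\psi)=\nu\|\nabla\psi\|^2_{L^2}.$$
So the Lax-Milgram lemma determines $T-1$ and $u$ uniquely. As $f$ is bounded
and $v$ does not enter the right hand sides of the last display, it also gives
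$\|T\|_{H^1}+\|u\|_{H^1}\leq r$, where $r$ depends on $a$ but not on $(c,Z,v)$.

\medskip

{\em 2. The fixed point.}
By Rellich's theorem, the convex set:
$$\mathcal{B}=[0,c^*]\times\big\{(Z,v)\in H^1(R_a)\times V_a;~
\|Z\|_{H^1}+\|v\|_{H^1}\leq r\big\}$$
is compact in $\mathbb{R}\times L^4\times L^4$. For data in $\mathcal{B}$, the
functions $T$ are bounded in $H^2(R_1)$, by Lemma \ref{drift}. Let
$\Pi:\mathbb{R}\to[0,c^*]$ be the nearest point projection, and define
$\mathcal{K}:\mathcal{B}\to\mathcal{B}$ by:
$$\mathcal{K}(c,Z,v)=\big(\Pi(c+m(T)-\theta_0),\,T,\,u\big).$$
To see that $\mathcal{K}$ is continuous, let $(c_n,Z_n,v_n)\to(c,Z,v)$ in
$\mathcal{B}$. Every subsequence of the corresponding solutions $(T_n,u_n)$ has
a further subsequence which converges weakly in $H^1$ and strongly in $L^4$,
with $T_n$ converging uniformly on $\overline{R_1}$. This suffices to pass to
the limit in (\ref{linear}) and in $m(T_n)$. By uniqueness the limit is
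$(T,u)$, so the whole sequence converges.

Hence $\mathcal{K}$ has a fixed point $(c,T,u)$. It solves (\ref{heat}),
(\ref{flow}), and:
$$c=\Pi(c+m(T)-\theta_0).$$
If $m(T)<\theta_0$, this relation forces $c=0$, against Theorem \ref{speed} (i).
If $m(T)>\theta_0$, it forces $c=c^*$, against Theorem \ref{speed} (ii). Thus
$m(T)=\theta_0$, and then $c\geq c_*$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{main}}]
{\em 1. Passage to the limit.}
Let $(c_n,T_n,u_n)$ be given by Theorem \ref{finite} for a sequence
$a_n\to\infty$. By Lemmas \ref{energy} and \ref{drift} we may assume that
$c_n\to c\in[c_*,c^*]$, that $(T_n,u_n)\to(T,u)$ weakly in $H^1(R_L)$ and
strongly in $L^4(R_L)$ for every $L$, and that $T_n\to T$ uniformly on
$\overline{R_1}$. The limit satisfies:
\begin{gather*}
\nabla T\in L^2(D),\qquad u\in H_0^1(D),\qquad \mathrm{div}\,u=0,\\
0\leq T\leq1,\qquad T\leq\theta_0=m(T) \ \mbox{ for } x>0.
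\end{gather*}
This is (ii), and it implies that $\chi f(T)=f(T)$. The identities
(\ref{heat}), (\ref{flow}) pass to the limit for test functions with bounded
support. So $(c,T,u)$ is a weak solution of (\ref{boundary}), (\ref{wave}),
with a pressure $p$ provided by de Rham's theorem.

For $s\in\mathbb{R}$, put $Q_s=(s,s+1)\times\Omega$ and
$\phi_s=\min\{(x-s)_+,1\}$. Elements of $W_a$ need not vanish at $x=a$, so
$\phi_s$ is admissible in (\ref{heat}) for large $n$. Both $\nabla\phi_s$ and
$\chi\phi_s$ have bounded support, and in the limit we get the heat balance:
\begin{equation}\label{balance}
\int_{Q_s}\big(T_x+(c-u^1)T\big)=\int_Df(T)\phi_s
\qquad\forall s\in\mathbb{R}.
\end{equation}

\medskip

{\em 2. Regularity and decay.}
On every bounded cylinder, $T$ solves (\ref{neumann}) and $u$ solves
(\ref{stokes}), with the respective right hand sides:
\begin{equation}\label{rhs}
(ce_1-u)\cdot\nabla T+f(T)\qquad\mbox{and}\qquad
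(ce_1-du)\cdot\nabla u+T\vec\rho.
\end{equation}
All the bounds in this paragraph hold on $Q_s$, uniformly in $s$. By Lemma
\ref{drift}, $T$ and $u$ are bounded in $H^2\subset L^\infty\cap W^{1,6}$. So
the expressions (\ref{rhs}) are bounded in $L^6$, and (\ref{Lq}) bounds $T$, $u$
in $W^{2,6}\subset\mathcal{C}^{1,1/2}$. Next, (\ref{holder}) bounds them in
$\mathcal{C}^{2,1/2}$. The expressions (\ref{rhs}) are then uniformly Lipschitz,
and one more use of (\ref{holder}) gives $T,u\in\mathcal{C}^{2,\alpha}(D)$. The
flow equation shows that $p\in\mathcal{C}^{1,\alpha}_{loc}(D)$.

On $Q_s'=(s-1,s+2)\times\Omega$ we may replace the force $T\vec\rho$ by
$h=(T-\fint_{Q'_s}T)\vec\rho$, since a constant vector is a gradient. Note that
$\|h\|_{H^1(Q_s')}\leq C\|\nabla T\|_{L^2(Q_s')}$ and that $ce_1-du$ is bounded
in $\mathcal{C}^1(D)$. Lemma \ref{drift} on an intermediate cylinder, followed
by (\ref{Lq}) with $j=1$ and $q=2$, yields:
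$$\|u\|^2_{H^3(Q_s)}\leq
C\big(\|\nabla T\|^2_{L^2(Q'_s)}+\|u\|^2_{H^1(Q'_s)}\big).$$
Summing over $s\in\mathbb{Z}$, we obtain $u\in H^3(D)$. Now $u$, $\nabla u$,
$\nabla^2u$ and $\nabla T$ are square integrable and uniformly continuous on
$D$. Hence they tend to zero uniformly as $|x|\to\infty$, which is (i).

\medskip

{\em 3. The limits of $T$.}
By (i), the terms $T_x$ and $u^1T$ in (\ref{balance}) tend to zero as
$|s|\to\infty$. So does the oscillation of $T$ on $Q_s$, because $\Omega$ is
smooth and connected. Consequently:
$$\lim_{|s|\to\infty}~\sup_{Q_s}
\Big|\,T-\frac1{c|\Omega|}\int_Df(T)\phi_s\Big|=0.$$
The integral vanishes for $s\geq0$, so $T\to0$ as $x\to+\infty$. As
$s\to-\infty$, the integral increases to $\int_Df(T)$. Since $T\leq1$, this
number is finite and, uniformly on $\Omega$:
$$\lim_{x\to-\infty}T(x,\cdot)=\theta_-:=\frac1{c|\Omega|}\int_Df(T)\in[0,1].$$
The integrability of $f(T)$ forces $f(\theta_-)=0$, that is
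$\theta_-\in[0,\theta_0]\cup\{1\}$.

Suppose that $\theta_-=0$. Then $f(T)\equiv0$, and $\phi=(T-\theta_0/2)_+$ has
bounded support. Testing the temperature equation with $\phi$, as in
(\ref{maxpr}), we get $\phi\equiv0$. This contradicts $m(T)=\theta_0$. Therefore
$\theta_->0$, and both (iii) and (iv) follow.
\end{proof}

\section{Non-planarity of the wave}

It is known that slanted channels carry no planar fronts (see \cite{BCR} and
the references there). For completeness, we verify this in the present setting.

\begin{lemma}
If $\vec\rho\times e_1\neq0$, then the temperature in Theorem \ref{main} is not
a function of $x$ alone.
\end{lemma}
\begin{proof}
The flux $\int_\Omega u^1(x,\cdot)$ is independent of $x$ and tends to zero at
infinity, so it vanishes. Suppose that $T=T(x)$. Subtracting from the
temperature equation its average over $\Omega$, we find $u^1T'=0$. By
(\ref{gradient}), the flow equation reads:
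$$-cu_x+d\,u\cdot\nabla u-\nu\Delta u+\nabla(p-\zeta)=-\ell\,T'e_1,$$
and its right hand side is pointwise orthogonal to $u$. Multiply by $u$,
integrate over $R_L$ and let $L\to\infty$. All the terms at $x=\pm L$ tend to
zero by Theorem \ref{main} (i). For the term $\int_\Omega(p-\zeta)u^1$, we use
here that $u^1$ has mean zero and that $\nabla(p-\zeta)$ is bounded. It follows
that $u\equiv0$. Then $T\vec\rho=\nabla p$, and taking the curl gives
$T'e_1\times\vec\rho=0$. So $T$ is constant, which contradicts Theorem
\ref{main} (iv).
\end{proof}

As in \cite{LM}, the alternative $\theta_-\leq\theta_0$ is not excluded by
Theorem \ref{main}. Sufficient conditions on $f$ for $\theta_-=1$ are discussed
in \cite{BCR, Le, LM}.

\begin{thebibliography}{99}

\bibitem{ADN} S. Agmon, A. Douglis and L. Nirenberg,
\textit{Estimates near the boundary for solutions of elliptic partial
differential equations satisfying general boundary conditions. I, II},
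Comm. Pure Appl. Math., {\bf 12} (1959), 623--727, and {\bf 17} (1964), 35--92.

\bibitem{BCR} H. Berestycki, P. Constantin and L. Ryzhik,
\textit{Non-planar fronts in Boussinesq reactive flows},
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire, {\bf 23} (2006), 407--437.

\bibitem{BNS} H. Berestycki, B. Nicolaenko and B. Scheurer,
\textit{Traveling wave solutions to combustion models and their singular
limits}, SIAM J. Math. Anal., {\bf 16} (1985), 1207--1242.

\bibitem{CKOR} P. Constantin, A. Kiselev, A. Oberman and L. Ryzhik,
\textit{Bulk burning rate in passive-reactive diffusion},
Arch. Ration. Mech. Anal., {\bf 154} (2000), 53--91.

\bibitem{CLR} P. Constantin, M. Lewicka and L. Ryzhik,
\textit{Travelling waves in two-dimensional reactive Boussinesq systems with
no-slip boundary conditions}, Nonlinearity, {\bf 19} (2006), 2605--2615.

\bibitem{Da} E.B. Davies,
\textit{Explicit constants for Gaussian upper bounds on heat kernels},
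Amer. J. Math., {\bf 109} (1987), 319--333.

\bibitem{G} G.P. Galdi,
\textit{An introduction to the mathematical theory of the Navier-Stokes
equations. Steady-state problems}, 2nd edition, Springer, 2011.

\bibitem{GT} D. Gilbarg and N. Trudinger,
\textit{Elliptic partial differential equations of second order},
Springer, 2001.

\bibitem{Le} M. Lewicka,
\textit{Existence of traveling waves in the Stokes-Boussinesq system for
reactive flows}, J. Differential Equations, {\bf 237} (2007), 343--371.

\bibitem{LM} M. Lewicka and P.B. Mucha,
\textit{On the existence of traveling waves in the 3D Boussinesq system},
Comm. Math. Phys., {\bf 292} (2009), 417--429; arXiv:0907.1066.

\bibitem{LR} M. Lewicka and M. Raoofi,
\textit{A stability result for the Stokes-Boussinesq equations in infinite 3d
channels}, arXiv:1208.4214.

\bibitem{LLP} J.-G. Liu, J. Liu and R.L. Pego,
\textit{Stability and convergence of efficient Navier-Stokes solvers via a
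commutator estimate}, Comm. Pure Appl. Math., {\bf 60} (2007), 1443--1487.

\bibitem{Ra} M. Raoofi,
\textit{Navier-Stokes-Boussinesq equations in a tube; estimates when the data
is front-like}, arXiv:1204.6582.

\bibitem{Xie} W. Xie,
\textit{A sharp pointwise bound for functions with $L^2$-Laplacians and zero
boundary values of arbitrary three-dimensional domains},
Indiana Univ. Math. J., {\bf 40} (1991), 1185--1192.

\end{thebibliography}
\end{document}
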